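# Unitary Representations of the Symmetry Superalgebra of Quantum Matrix Models in the Large-$N$ Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The observables of a quantum matrix model in the planar large-$N$ limit form a Lie superalgebra acting on open and closed strings. We classify its unitary representations generated by a ground state, for any model with at least two adjoint species, bosonic or fermionic. Each is a finite direct sum of spaces of finitely many non-interacting strings, and the irreducible ones are labelled by two Young diagrams. Jakobsen and Lee had reduced the bosonic open string case to a quotient algebra generalizing the Virasoro algebra, whose representations they expected to describe the thermodynamic limit. We show that, with two or more species, this quotient has no non-trivial unitary lowest weight representation. The restriction on the number of species cannot be dropped.

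## 1. Introduction

Yang–Mills theory, string-bit models and quantum spin chains can all be written as quantum matrix models. In the planar limit [1, 2], an observable replaces one segment of a color singlet by another, without splitting or joining singlets. Lee and Rajeev [3, 4] found that these observables close under commutation. Lee's thesis [5] assembles the open and closed sectors, with fermions, into one Lie superalgebra. It also describes ideals and quotients related to $gl_{+\infty}$, the Cuntz algebra and the Witt algebra.

A symmetry algebra constrains physics through its unitary representations. Which state spaces does this one allow? In particular, does it have a family of representations like those of the Virasoro algebra?

The closest earlier work is by Jakobsen and Lee [6] (see also Ref. [7]), who studied bosonic open strings. They constructed the multi-meson representations. They proved that any other unitary irreducible lowest weight representation is the tensor product of one of these with a representation of a quotient algebra generalizing the Virasoro algebra. They expected the second factor to describe the thermodynamic limit. To our knowledge this factor has not been determined for more than one adjoint species, and no classification is available for closed strings or with fermions.

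We settle these cases together. *With two or more adjoint species the second factor is always trivial, and only multi-string states occur.*

Section 2 recalls the superalgebra, and Section 3 states the classification. The proof then works through a chain of ideals. Section 4 treats the finite-rank operators; it extends the factorization of Ref. [6], to which its strategy is due. Section 5 treats the ends of a string. Section 6, the main step, treats the generalized Witt algebra by means of combinatorics on words. Section 7 discusses the case of one species. Conventions and the longer proofs are in the appendices.

## 2. Formulation of the Superalgebra

We advise reading Appendix A first. There are $\Lambda$ adjoint species, called *letters*, each even or odd. Except in Section 7, we assume $2\le\Lambda<\infty$. We call two of the letters $0$ and $1$, and take $1$ odd if any letter is odd. A word $K$ has length $|K|$ and grade $\epsilon(K)$, the number of its odd letters modulo 2.

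An *open string* is $aKb$, where $K$ may be empty and $a,b$ belong to a finite non-empty set of flavors. As in Ref. [5], flavors carry no grade. The open strings form an orthonormal basis of a space $\mathcal T_o$.

The space $\mathcal T_c$ is spanned by *closed strings* $\Psi^K$, with $K$ non-empty, subject to $\Psi^{KL}=(-1)^{\epsilon(K)\epsilon(L)}\Psi^{LK}$. The inner product $\langle\Psi^K,\Psi^L\rangle$ counts, with these signs, the rotations taking $K$ to $L$. Normalizing one non-zero $\Psi^K$ from each rotation class gives an orthonormal basis. Basis vectors of either space are denoted by $\alpha,\beta,\delta$.

The observables are those of Section 2.2 of Ref. [5].

* The operators of the first and fifth kinds span the finite matrices $\mathcal F_o$ on $\mathcal T_o$ and $\mathcal F_c$ on $\mathcal T_c$. The matrix unit $f^\alpha_\beta$ sends $\beta$ to $\alpha$.
* A *left end* is a flavor followed by a possibly empty word. The operator $l^Q_P$ of the second kind replaces the left end $P$ by $Q$. It kills all open strings not beginning with $P$, and all closed strings. The operator $r^Q_P$ of the third kind acts likewise on right ends, with the sign rule of Eq. (1).
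* For non-empty $I$ and $J$, the operator of the fourth kind is
$$\gamma^I_J(aKb)=\sum_{K=K_1JK_2}(-1)^{\epsilon(K_1)[\epsilon(I)+\epsilon(J)]}\,aK_1IK_2b.\tag{1}$$
On $\Psi^K$ it sums over the rotations of $K$ that begin with $J$, with their signs, and replaces this $J$ by $I$.

Let $\mathcal G$ be the span of these operators on $\mathcal T_o\oplus\mathcal T_c$. It is the grand string superalgebra of Ref. [5], modulo the elements acting as zero. The open and closed string superalgebras are its quotients. All brackets below are graded, and the adjoint $x\mapsto x^*$ exchanges upper and lower indices.

The space $\mathcal F=\mathcal F_o\oplus\mathcal F_c$ is an ideal. So is the span $\mathcal M$ of $\mathcal F$, the $l$'s and the $r$'s. The quotient $\mathcal G/\mathcal M$ generalizes the Witt algebra. Summing over the letter next to a segment gives
$$\gamma^I_J\equiv\sum_j\gamma^{Ij}_{Jj}\equiv\sum_i\pm\gamma^{iI}_{iJ}\pmod{\mathcal M},\tag{2}$$
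$$l^P_P=\sum_jl^{Pj}_{Pj}+\sum_bf^{Pb}_{Pb}.\tag{3}$$

The bracket in Section 5.2 of Ref. [5] can be written as
$$[\gamma^I_J,\gamma^K_L]\equiv\gamma^I_J\circ\gamma^K_L\mp\gamma^K_L\circ\gamma^I_J\pmod{\mathcal F_c},\qquad\gamma^I_J\circ\gamma^K_L=\sum\pm\gamma^{AIA'}_{CLC'}.\tag{4}$$
The sum is over the *overlaps* of $J$ with $K$. These are the placements in which the two words share at least one position and agree on all shared positions; $AJA'=CKC'$ is their union. For even operators the upper signs apply in Eqs. (2) and (4).

Eq. (4) holds with or without fermions for the same reason. Replacements at disjoint places supercommute, and two overlapping replacements amount to one replacement of their union. The union can wrap around only finitely many closed strings, and these account for the term in $\mathcal F_c$.

We need three special brackets. First, if $I$ and $J$ are unbordered, their occurrences cannot partially overlap themselves, even on a closed string. Hence
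$$[\gamma^I_J,\gamma^J_I]=\gamma^I_I-(-1)^{\epsilon(I)+\epsilon(J)}\gamma^J_J.\tag{5}$$
Next let $x=\gamma^{UKV}_{UMV}$, with $U,V$ non-empty. If $x$ is even, and no border of $UKV$ or $UMV$ is longer than $\min(|U|,|V|)$, then
$$[x^*,x]\equiv\gamma^{UMV}_{UMV}-\gamma^{UKV}_{UKV}\pmod{\mathcal F_c}.\tag{6}$$
Indeed, the two words then have the same borders, and each border contributes the same two terms to $x^*\circ x$ and to $x\circ x^*$. Finally, whenever $|U|,|V|\ge|J|$,
$$[\gamma^J_J,x]=\bigl(\#_J(UKV)-\#_J(UMV)\bigr)x,\tag{7}$$
because $\gamma^J_J$ counts the occurrences of $J$.

## 3. Unitary Representations and Multi-String States

The length operator $\mathcal N=\sum_i\gamma^i_i$ grades $\mathcal G$: the *degree* of an operator is the change of length it produces. The operators with equal upper and lower indices are called *diagonal*.

A representation is *unitary* if it acts on a $\mathbb Z_2$-graded inner product space, with orthogonal even and odd parts, and $x^*$ acts as the adjoint of $x$. A *ground state* is a unit vector $v$ of definite grade which is killed by all operators of negative degree and is an eigenvector of all diagonal operators.

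A *ground state representation* is a unitary representation $\mathcal W$ generated by a ground state. By the Poincaré–Birkhoff–Witt theorem,
$$\mathcal W=\bigoplus_{E\ge0}\mathcal W_E,$$
where $\mathcal N$ exceeds its value on $v$ by $E$ on the *level* $\mathcal W_E$. We do not assume that the levels are finite-dimensional. The unitary lowest weight representations of Ref. [6] are examples, since the ordering used there compares lengths first.

For a partition $\lambda$ of $d$, let $S_\lambda(\mathcal T)$ be the image of a Young symmetrizer in the graded tensor power $\mathcal T^{\otimes d}$. By Refs. [8, 9], applied to finite-dimensional subspaces of $\mathcal T$, it is irreducible under the finite matrices on $\mathcal T$. If the basis is ordered with at least $d$ even vectors first, its highest weight is $(\lambda_1,\lambda_2,\dots,0,\dots)$. Put
$$S_{\lambda\kappa}=S_\lambda(\mathcal T_o)\otimes S_\kappa(\mathcal T_c).$$
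These unitary representations of $\mathcal G$ are irreducible and pairwise inequivalent, already under $\mathcal F$. Each has a finite-dimensional lowest eigenspace of $\mathcal N$, and therefore a ground state. We identify representations that differ only by a reversal of the grading.

**Theorem.** *Let $\Lambda\ge2$. Every ground state representation of $\mathcal G$ is a finite direct sum of representations $S_{\lambda\kappa}$.*

Thus any Hamiltonian in $\mathcal G$ acts as a sum of single-string Hamiltonians.

**Corollary 1.** *The irreducible ground state representations of the open string superalgebra are the $S_\lambda(\mathcal T_o)$. Those of the closed string superalgebra are the $S_\kappa(\mathcal T_c)$. The quotient of either by its supertraceless finite matrices has no non-trivial ground state representation.*

This follows by pulling back to $\mathcal G$, since the supertraceless matrices on $\mathcal T$ act non-trivially on $S_\lambda(\mathcal T)$ unless $\lambda$ is empty. For bosonic open strings, the last sentence determines the factor left open in Ref. [6].

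**Corollary 2.** *Suppose $\mathcal N$ is diagonalizable in a unitary representation of $\mathcal G$, is bounded below, and has finite-dimensional eigenspaces. Then the representation is a direct sum of $S_{\lambda\kappa}$'s.*

Indeed, in each class of eigenvalues modulo $\mathbb Z$, the lowest eigenspace contains a ground state. We split off the submodule it generates and repeat in the orthogonal complement.

The Theorem is a consequence of four propositions.

**Proposition 1.** *A ground state representation is a finite direct sum of modules $\mathcal H\otimes S_{\lambda\kappa}$. Here $\mathcal H$ is unitary and generated by finitely many ground states, and $\mathcal F$ acts on it by scalars.*

**Proposition 2.** *If $\mathcal F$ acts by scalars in a ground state representation, so does $\mathcal M$.*

**Proposition 3.** *If $\mathcal M$ acts by scalars in a ground state representation, so does $\mathcal N$.*

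**Proposition 4.** *The operators of non-zero degree generate $\mathcal G$ as an ideal.*

If $\mathcal N$ is a scalar, all operators of non-zero degree vanish. Propositions 2–4 therefore show that $\mathcal G$ kills each of the ground states generating $\mathcal H$, and the Theorem follows. We prove Propositions 1–3 in the next three sections and Proposition 4 in Appendix D.

Two elementary facts will be used often. If $x^*\psi=0$, then
$$\|x\psi\|^2=\langle\psi,[x^*,x]\psi\rangle.\tag{8}$$
If moreover $x,x^*$ are standard generators of an $su(2)$ and $[x^*,x]\psi=h\psi$ with $\psi\ne0$, then $h$ is a non-negative integer. This is because $\|x^k\psi\|^2=k!\,h(h-1)\cdots(h-k+1)\|\psi\|^2$.

## 4. Finite-Rank Operators

**Lemma 1.** *Let real numbers $\mu_\alpha$ be attached to the elements of a set with a length and a grade. Suppose that*
$$D(\alpha,\beta):=\mu_\alpha-(-1)^{\epsilon(\alpha)+\epsilon(\beta)}\mu_\beta\ge0\quad\text{whenever }|\alpha|<|\beta|.$$
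*Let $\alpha_0,\alpha_1,\dots$ have strictly increasing lengths, satisfy $\epsilon(\alpha_{n+2})=\epsilon(\alpha_n)$, and take every grade occurring in the set. Suppose that $\sum_nD(\alpha_n,\alpha_{n+1})<\infty$ and that each $D(\alpha_n,\alpha_{n+2})$ is an integer. Then there is a constant $c$ with $\mu_\alpha=(-1)^{\epsilon(\alpha)}c$ for all sufficiently long $\alpha$.*

*Proof.* The numbers $t_n=(-1)^{\epsilon(\alpha_n)}\mu_{\alpha_n}$ satisfy $|t_n-t_{n+1}|=D(\alpha_n,\alpha_{n+1})$, so they converge to some $c$. As $t_n-t_{n+2}$ is an integer, $t_n=c$ for large $n$. Every long $\alpha$ lies in length between two such $\alpha_n$'s of its own grade, and $D\ge0$ then fixes $\mu_\alpha$. Q.E.D.

*Proof of Proposition 1.* Consider either sector, and write $f^\alpha_\alpha v=\mu_\alpha v$. By Eq. (8), $D(\alpha,\beta)=\|f^\beta_\alpha v\|^2$ for $|\alpha|<|\beta|$. This is an integer when the grades agree.

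Let $\alpha_n$ be the string with word $01^n$, with fixed flavors if it is open. Put $x=\gamma^{01}_0$ and $e_n=f^{\alpha_{n+1}}_{\alpha_n}$, so that $x\alpha_n=\alpha_{n+1}$. The vectors $e_nv$ have different weights and are orthogonal. Off-diagonal matrix units have zero expectation in $v$, so
$$\langle e_nv,xv\rangle=\langle v,[e_n^*,x]v\rangle=D(\alpha_n,\alpha_{n+1})=\|e_nv\|^2.$$
Bessel's inequality gives $\sum_nD(\alpha_n,\alpha_{n+1})\le\|xv\|^2$. Lemma 1 now supplies a constant $c$ for each sector.

Let $\bar f$ denote the action of $f$ minus $c\operatorname{str}f$. This is again a unitary action of $\mathcal F$. Outside a finite set $\Sigma$ of basis strings we have
$$\bar f^\beta_\delta v=0\qquad(\delta\notin\Sigma,\ \beta\text{ arbitrary}).\tag{9}$$
For $|\beta|<|\delta|$ this is the ground state condition. For $|\beta|>|\delta|$ or $\beta=\delta$ it follows from Lemma 1. The remaining matrix units are brackets of those just considered. Let $d$ be the sum of the eigenvalues of the $\bar f^\alpha_\alpha$ on $v$ in a given sector, and enlarge $\Sigma$ to contain $m>d$ even strings of that sector.

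The matrices supported on $\Sigma$ generate from $v$ a module $X$, all of whose vectors satisfy Eq. (9). Use the $su(2)$ joining $\alpha\in\Sigma$ to some $\delta\notin\Sigma$ of the same grade. It shows that the eigenvalues of $\bar f^\alpha_\alpha$ on $X$ are non-negative integers. Their sum in each sector is $d$. Hence the off-diagonal matrix units are nilpotent on $X$, and $X$ is finite-dimensional by the Poincaré–Birkhoff–Witt theorem. Being unitary, it is completely reducible.

In each sector, list first the even strings of $\Sigma$, then its odd strings, then all others. A highest weight of $X$ has the form $(\lambda_1\ge\dots\ge\lambda_m\mid\lambda'_1\ge\lambda'_2\ge\cdots)$ there, and $\lambda_m=0$ since $m>d$. If $\lambda'_1>0$, the matrix unit $f^{m+1}_m$ produces a non-zero vector by Eq. (8). This vector has eigenvalue $-1$ for $\bar f^m_m$, which is impossible. So $\lambda'=0$.

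By Eq. (9), each highest weight vector of $X$ is one for all of $\mathcal F$. A unitary highest weight module is determined by its highest weight. Thus $v$ lies in a finite sum of $\bar{\mathcal F}$-modules of the form $S=S_{\lambda\kappa}$.

Let $\mathcal H$ be the space of graded $\bar{\mathcal F}$-homomorphisms $\phi:S\to\mathcal W$, even and odd. Since $\mathcal F$ is an ideal and $\operatorname{str}[\mathcal G,\mathcal F]=0$, the formula
$$x\cdot\phi=x\phi-(-1)^{\epsilon(x)\epsilon(\phi)}\phi x$$
makes $\mathcal H$ a $\mathcal G$-module. On it, $f\in\mathcal F$ acts as $c\operatorname{str}f$. Evaluation identifies $\mathcal H\otimes S$ with the $S$-isotypic part of $\mathcal W$, which is therefore a $\mathcal G$-submodule. Finitely many of these parts exhaust $\mathcal W$. Invariant sesquilinear forms on the irreducible highest weight module $S$ are proportional. So the inner product factorizes, and $\mathcal H$ is unitary.

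Write the component of $v$ in $\mathcal H\otimes S$ as $\sum_k\phi_k\otimes s_k$, with independent $s_k$ of a single $\mathcal F$-weight. The eigenvalue of any diagonal operator on $S$ is determined by the $\mathcal F$-weight. Hence each $\phi_k$ is an eigenvector of all diagonal operators. It is killed by the operators of negative degree, since otherwise $\mathcal W$ would have a negative level. The non-zero $\phi_k$, normalized, are thus ground states, and they generate $\mathcal H$. Q.E.D.

## 5. Operators of the Second and Third Kinds

Modulo $\mathcal F_o$, these operators form matrix algebras over the algebraic Cuntz algebra [5]. The Cuntz relation, Eq. (3), leaves no room for an excitation of a ground state.

*Proof of Proposition 2.* Write $l^P_Pv=\mu_Pv$. Since $l^P_Ql^Q_P=l^P_P$ on strings, Eq. (8) gives $D(P,Q)=\|l^Q_Pv\|^2$ for $|P|<|Q|$. If the grades agree and $P$ is not a prefix of $Q$, then $l^Q_P$ and $l^P_Q$ generate an $su(2)$, and $D(P,Q)$ is an integer.

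The scalar action of $\mathcal F_o$ is a multiple of the supertrace. Its contributions cancel when Eq. (3) is inserted in $D$, so
$$D(P,Q)=\sum_jD(Pj,Qj).\tag{10}$$
Put $P_n=a01^n0$. Iterating Eq. (10) gives $\sum_nD(P_n,P_{n+1})\le D(a0,a01)$. By Lemma 1, $D$ vanishes on long ends. By Eq. (10) again, it vanishes identically.

So every $l^Q_P$ of non-zero degree kills $v$. If $P\ne Q$ have equal lengths, then $l^Q_P=[l^Q_R,l^R_P]$ for a longer end $R$, and this also kills $v$. The same argument applies to right ends.

Thus $mv=\chi(m)v$ for all $m\in\mathcal M$, with some linear functional $\chi$. Since $\mathcal M$ is an ideal closed under adjoints, $\chi([x,m])=\langle v,[x,m]v\rangle=0$ for all $x\in\mathcal G$. The vectors on which $\mathcal M$ acts by $\chi$ therefore form a submodule, and it contains $v$. Q.E.D.

## 6. Operators of the Fourth Kind

In this section and in Appendix B, $\mathcal M$ acts by scalars on the ground state representation $\mathcal W$. An element of $\mathcal M$ which changes the number of some letter by a fixed non-zero amount then acts as zero.

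Let $\mu(x)$ be the eigenvalue on $v$ of a diagonal operator $x$, and define the *occupation numbers*
$$n_K=\gamma^K_K-\mu(\gamma^K_K).$$
We have $\sum_in_i=E$ on $\mathcal W_E$. By Eq. (2),
$$n_K=\sum_in_{iK}=\sum_jn_{Kj},\tag{11}$$
because the differences are scalars that kill $v$.

We first show that only periodic words can be occupied. Lemma 2 is proved in Appendix B, by estimating the norm of an insertion into $K$. Lemma 3 is purely combinatorial and is proved in Appendix C.

**Lemma 2.** *For each $E$ there is an integer $B\ge2$ such that $n_K=0$ on $\mathcal W_E$ whenever $K$ has different first and last letters and $|K|-2b(K)\ge B$.*

**Lemma 3.** *Let $\nu$ map non-empty words to a vector space, with $\nu(K)=\sum_i\nu(iK)=\sum_j\nu(Kj)$. Let $B\ge2$ be an integer. Suppose $\nu(K)=0$ whenever $K$ has different first and last letters and $|K|-2b(K)\ge B$. Then $\nu(K)=0$ whenever $\operatorname{per}(K)\ge12B$.*

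Apply Lemma 3 to the restrictions of the $n_K$ to $\mathcal W_E$. We obtain a number $p=p(E)$ such that
$$n_K=0\ \text{ on }\mathcal W_E\quad\text{if }\operatorname{per}(K)>p.\tag{12}$$

It follows that each $n_i$ is bounded on $\mathcal W_E$. Indeed, take $Z=ij^k$ with $j\ne i$ and $k>E+p$ even. Then $\gamma^i_Z$ kills $\mathcal W_E$, so Eqs. (5), (8) and (12) give $\gamma^i_i\ge\mu(\gamma^Z_Z)$ there. The upper bound follows from $\sum_in_i=E$.

We next show that a local replacement could act only by moving a domain wall between two periodic sequences, and that unitarity forbids this. The function $\Delta$ below is familiar from the study of asymptotic pairs in symbolic dynamics [10].

**Lemma 4.** *Let $M=0001$ and $K=0111$. Then $\gamma^K_M$ acts as zero on $\mathcal W$.*

*Proof.* The operator $\gamma^K_M$ is even and has degree zero. Suppose it is non-zero on $\mathcal W_E$. Using Eq. (2) repeatedly, we find a left-infinite word $X_-$ and a right-infinite word $X_+$ with the following property. If $U$ consists of the last $\ell$ letters of $X_-$ and $V$ of the first $\ell$ letters of $X_+$, then
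$$x_\ell=\gamma^{UKV}_{UMV}$$
is non-zero on $\mathcal W_E$ for every $\ell$.

Put $\Delta(J)=\#_J(UKV)-\#_J(UMV)$, which is independent of $\ell\ge|J|$. By Eqs. (7) and (12), $\Delta(J)=0$ if $\operatorname{per}(J)>p$. Moreover, $\Delta$ satisfies the relations (11). By (FW), a word of length at least $2p$ and period at most $p$ has exactly one extension by a letter, on either side, of period at most $p$. Hence $\Delta$ is constant on the factors of length at least $2p$ of each sequence of period at most $p$.

Now $\Delta(0)=-2$, while $\Delta$ sums to zero over the words of any given length. So there are periodic sequences $O_+$ and $O_-$ on whose long factors $\Delta$ is positive and negative, respectively. They have no common factor of length $2p$.

Arbitrarily long factors of $O_+$ occur in $X_-KX_+$ so as to meet $K$. Hence one of $X_\pm$ is a half of $O_+$. Likewise one is a half of $O_-$, and it must be the other one.

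Take $\ell\ge4p+8$. Suppose $UKV$ or $UMV$ had a period smaller than $\ell+4$. Some multiple of it would lie between $2p+4$ and $\ell+4$. Translation by this multiple would carry the last $2p$ letters of $U$ into $V$, giving a common factor of $O_+$ and $O_-$. So neither word has such a period, and neither has a border longer than $\ell$.

By Eqs. (6) and (12), $x=x_\ell$ now satisfies $[x^*,x]=c$ on $\mathcal W_E$, for a scalar $c$. It is nilpotent there, because it lowers the bounded diagonalizable operator $n_0$ by 2. The identity $[x^*,x^k]=kcx^{k-1}$, at the least $k$ with $x^k=0$, gives $c=0$. Then $\ker x=\ker x^*$, so $\ker x^2=\ker x$, and $x=0$ on $\mathcal W_E$. This is a contradiction. Q.E.D.

*Proof of Proposition 3.* By Lemma 4 and Eq. (5), $n_M-n_K=0$ on $\mathcal W$. Fix a letter $i$, and consider the unbordered word $Z=0^kM^4$ with $k\ge1$.

In any context, replacing $i$ by $Z$ creates at least four occurrences of $M$ and destroys at most one. It creates at most two occurrences of $K$, one at each end of $Z$. Expand $\gamma^Z_i$ by Eq. (2) into terms with contexts of length 4. By Eq. (7), each term strictly raises $n_M-n_K$, and so acts as zero.

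Thus $\gamma^Z_i=0$ on $\mathcal W$, and Eq. (5) gives $n_i=\pm n_Z$. For large $k$, Eq. (12) shows that $n_i=0$ on $\mathcal W_E$. Since $\sum_in_i=E$, we conclude that $\mathcal W=\mathcal W_0$. Q.E.D.

## 7. The Case of One Species

For one bosonic letter, the closed string algebra is an extension of the Witt algebra by $\mathcal F_c$ (Section 5.4 of Ref. [5]). Dividing by the traceless matrices leaves a central extension. It does not split, because the identities (18) below, with $G$ the single letter, express a matrix of non-zero trace as a sum of commutators. It is therefore the Virasoro algebra, with $L_n^*=L_{-n}$.

The unitary Virasoro modules of positive central charge [11] are then ground state representations in which $\mathcal F_c$ acts by a non-zero multiple of the trace. They are not sums of $S_{\lambda\kappa}$'s, so the hypothesis $\Lambda\ge2$ cannot be dropped.

For $\Lambda\ge2$, Proposition 4 shows that $\mathcal G$ is perfect. The corresponding central extension of $\mathcal G/\mathcal F$ is thus still non-trivial, but by the Theorem it has no non-trivial ground state representation. We have not considered central extensions of $\mathcal G$ itself, or the case of one fermionic letter.

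## Appendix A. Conventions for Multi-Indices

A *factor* of a word is a segment of consecutive letters, and $\#_J(K)$ is the number of occurrences of $J$ as a factor of $K$. A *run* is a maximal segment of equal letters.

A *border* is a non-empty proper prefix which is also a suffix. We write $b(K)$ for the length of the longest border of $K$, with $b(K)=0$ if $K$ is *unbordered*. Distinct occurrences of an unbordered word are disjoint. An unbordered word of length at least 2 has different first and last letters.

The least period of $K$ is $\operatorname{per}(K)=|K|-b(K)$. It does not decrease when $K$ is extended.

We use two classical facts.

**(FW)** A word with periods $p$ and $q$ and length at least $p+q$ has period $\gcd(p,q)$ [12]. In particular, its $p$-periodic and $q$-periodic continuations coincide.

**(L)** If a word is not a proper power, its lexicographically least rotation, for any ordering of the letters, is unbordered [13].

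## Appendix B. Proof of Lemma 2

**Reduction to eigenvectors.** Any $\psi_0\in\mathcal W_E$ is a linear combination of products of $\gamma$'s applied to $v$. Expand each factor by Eq. (2) into terms with contexts of length $k$, plus a scalar. By Eq. (7), $\psi_0$ becomes a sum of joint eigenvectors $\psi\in\mathcal W_E$ of all the $n_J$ with $|J|\le k$. Their eigenvalues $\nu(J)$ are integers.

Replacing $I$ by $I'$ in a fixed context changes the count of at most $|I|+|I'|+2t$ words of length $t$. So for each $\psi$ and each $t\le k$, at most $Ct$ words of length $t$ have $\nu\ne0$. Here $C$ depends on $\psi_0$ but not on $k$. It suffices to prove $\nu(K)=0$ for each such $\psi$, with $k$ as large as we please. We normalize $\|\psi\|=1$.

**A marker.** Let $K$ have length $n$, first letter $i$ and last letter $j\ne i$. Call $s$ *admissible* if $b(K)<s<n-b(K)$. For such $s$ write $K=U_sV_s$ with $|U_s|=s$. Consider the words
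$$Z=i^{m_1}j^{m_2}i^{m_3}j^{m_4},\qquad K_s=U_sZV_s,$$
where the exponents are even and larger than $n+E$, and $m_1>m_3$. Each such $Z$ is even and unbordered.

Fix a large even length $m=|Z|$, and put $k=m+n$. The number of choices of $Z$ grows like $m^3$. Only $O(m)$ of them violate
$$\nu(Z)=0,\qquad\nu(K_s)=0\ \text{ for all admissible }s.\tag{13}$$
So, for each $\psi$, we can choose $Z$ satisfying Eq. (13).

**The norm of an insertion.** The operator
$$Y=\sum_c\gamma^{cZ}_c+\sum_al^{aZ}_a$$
inserts $Z$ at each bond of a string, including the two end bonds of an open string. Its adjoint deletes an occurrence of $Z$, except that it kills $\Psi^Z$. The number of bonds is $\mathcal N'=\mathcal N+\sum_al^a_a$. We claim that
$$[Y^*,Y]=\mathcal N'+\gamma^Z_Z.\tag{14}$$
In $Y^*Y$, deleting the inserted copy gives $\mathcal N'$. Any other deleted copy is disjoint from the inserted one. These terms are matched in $YY^*$, except that the two bonds adjacent to a deleted copy merge into one. This leaves one term for each occurrence of $Z$. On $\Psi^Z$ there is one adjacent bond and $YY^*=0$, with the same result.

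Since $|Z|>E$, the operator $Y^*$ kills $\psi$ and $v$. Eqs. (5) and (8) give $\mu(\gamma^Z_Z)\le\mu(\gamma^{0011}_{0011})$. Hence, by Eqs. (13) and (14),
$$\|Y\psi\|^2,\ \|Yv\|^2\le c_E:=E+\mu(\mathcal N')+\mu(\gamma^{0011}_{0011}).\tag{15}$$

**Orthogonality.** Assume now that $K$ has at least three runs, and put $y_s=\gamma^{K_s}_K$. Call a bond an *$s$-bond* if it is preceded by $U_s$ and followed by $V_s$. A bond cannot be both an $s$-bond and an $s'$-bond for admissible $s\ne s'$. Otherwise $K$ would have a border of length $n-|s-s'|>b(K)$.

We claim that inserting $Z$ raises $\#_{K_s}$ by exactly 1 at an $s$-bond, and does not raise it at any other bond.

Consider first an occurrence of $K_s$ which meets the inserted $Z$. Its own copy of $Z$ either is the inserted one or is disjoint from it. In the latter case, $U_s$ would begin in the last run of the inserted copy, or $V_s$ would end in its first run. Both are impossible, since $U_s$ begins with $i$ and $V_s$ ends with $j$. So one occurrence is created at an $s$-bond, and none elsewhere.

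It remains to see that an $s$-bond cannot lie strictly inside an existing occurrence of $K_s$. Suppose it did, and consider the copy of $K$ around this bond. It cannot contain the first letter of the $Z$ in $K_s$, as it would then end with $i$. Similarly it cannot contain the last letter. It cannot lie inside $Z$, as it has three runs. So it misses $Z$, and overlaps $U_s$ or $V_s$ in more than $\min(s,n-s)>b(K)$ letters. This overlap is a border of $K$, a contradiction. The claim is proved.

By Eq. (2), $Y$ acts on $\mathcal W$ as the sum of all $\gamma^{AZA'}_{AA'}$ with $|A|=|A'|=k$. The terms at $s$-bonds sum to $y_s$. By the claim and Eq. (7), $y_s\psi$ is the component of $Y\psi$ in which $n_{K_s}$ has increased by 1. Also $y_{s'}\psi$ has no such component when $s'\ne s$. The same holds for $v$. Bessel's inequality and Eq. (15) give
$$\sum_s\|y_s\psi\|^2\le c_E,\qquad\sum_s\|y_sv\|^2\le c_E.\tag{16}$$

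**Words with at least three runs.** In a self-overlap of $K_s$ the two copies of $Z$ are disjoint, so a border of $K_s$ has length at most $n$. Since it ends with $j$, it is a prefix of $U_s$. Since it begins with $i$, it is a suffix of $V_s$. Thus Eq. (6) applies to $y_s$, and Eqs. (8) and (13) yield
$$\|y_s\psi\|^2-\|y_sv\|^2=\nu(K).$$
By Eq. (16), $(n-2b(K)-1)\,|\nu(K)|\le c_E$. The integer $\nu(K)$ therefore vanishes once $n-2b(K)>c_E+1$.

**Words with two runs.** Let $K=i^rj^t$. Choose $J=i^{r'}jij^{t'}$, with $r',t'\ge2$, of the same grade as $K$. We take $|J|>2c_E+1$, and bounded in terms of $E$ alone. Suppose $|K|>|J|+E$, and apply the construction above to $J$, with $m>|K|+E$.

The words $J$, $K$ and $J_s$ are unbordered and have the same grade. By Eq. (16), some $s$ has $\|y_s\psi\|^2+\|y_sv\|^2<1$. Let $h(I)$ be the eigenvalue of $\gamma^I_I$ on either $\psi$ or $v$. Eqs. (5) and (8) give
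$$h(J)\ge h(K)\ge h(J_s),\qquad h(J)-h(J_s)<1.$$
So $h(K)-h(J_s)$ lies in $[0,1)$ for both vectors. By Eq. (13), its two values differ by the integer $\nu(K)$, which must be zero. Q.E.D.

## Appendix C. Proof of Lemma 3

Note that $|K|-2b(K)=2\operatorname{per}(K)-|K|$. The hypothesis implies that $\nu$ vanishes on unbordered words of length at least $B$.

**Step 1: removing the condition on the end letters.** Let $K$ be non-constant, with first letter $i$. We prove two statements, whose mirror images also hold.

(a) *If $K$ ends with a run of $i$ of length at least $B$ which is longer than all its other runs of $i$, then $\nu(K)=0$.*

Write $K=i^rK'$, where $K'$ does not begin with $i$. Then
$$\nu(K)=\nu(K')-\sum_{0\le t<r}\ \sum_{j\ne i}\nu(ji^tK').$$
Each word on the right begins with a letter other than $i$ and ends with its unique longest run of $i$. It is therefore unbordered, and all the terms vanish.

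(b) *If the runs of $i$ in $K$ have length at most $a$, and $2\operatorname{per}(K)\ge|K|+a+2B$, then $\nu(K)=0$.*

Indeed,
$$\nu(K)=\nu(Ki^{a+B})+\sum_{0\le t<a+B}\ \sum_{j\ne i}\nu(Ki^tj).$$
The first term vanishes by (a), and the others by hypothesis.

**Step 2: a periodic extension.** Let $K$ be non-constant with $\nu(K)\ne0$. Extend it to a right-infinite word $X$ such that $\nu\ne0$ on all prefixes of length $n\ge|K|$. Let $p_n$ be the least period of the prefix of length $n$. By (a), the runs of the first letter of $X$ are bounded. By (b), there is then a constant $B'$ with $2p_n<n+B'$ for all $n\ge|K|$.

Suppose $p_{n+1}>p_n$ with $n$ large. Then (FW) gives $p_n+p_{n+1}>n$, and hence $p_{n+1}-p_n<B'$. The prefix of length $n$ has both periods, so its first $n-p_n$ letters have period $p_{n+1}-p_n$. As $n-p_n\to\infty$, infinitely many such $n$ would force all $p_n$ to be less than $B'$, which is absurd.

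Thus $X$ is periodic, with least period $p\ge\operatorname{per}(K)$. We must show that $p<12B$, and we may assume $p\ge B$.

Let $J$ be a long factor of $X$. By (FW), a one-letter extension of $J$ which is not a factor of $X$ has least period greater than $|J|-p$. So $\nu$ vanishes on it, by (b). Consequently $\nu$ takes the same non-zero value on all long factors of $X$.

**Step 3: bounding the runs.** Let $i$ be any letter of $X$, and let $a$ be the length of its longest run. By (L), with $i$ the least letter, some factor $L$ of $X$ of length $p$ is unbordered and begins with $i^a$.

We have $\nu(L)=0$, whereas $\nu(L^k)\ne0$ for large $k$. Remove letters from the right of $L^k$ one at a time. We find a word
$$J=L^rL'c,\qquad r\ge1,\qquad\nu(J)\ne0,$$
where $L'$ is a proper prefix of $L$, and the letter $c$ is such that $L'c$ is not a prefix of $L$.

This $J$ has a border. As a suffix, the border cannot start inside one of the $r$ copies of $L$, since $L$ is unbordered. It cannot start at the beginning of such a copy or of $L'c$, since $L'c$ is not a prefix of $L$. Hence $\operatorname{per}(J)=rp+q$, where $1\le q\le|L'|$ and $q$ is a period of $L'$. The runs of $i$ in $J$ have length at most $a+1$, so (b) implies
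$$(p-|L'|)+2q\le a+2B+1.\tag{17}$$

If $|L'|>a$, then $L'$ begins with $i^a$ followed by another letter. So $q\ge a+1$, and Eq. (17) gives $a\le2B-2$. If $|L'|\le a$, the border consists of $i$'s. Then $c=i$ and $L'=i^a$, and (a) gives $a+1<B$. Thus every run in $X$ has length at most $2B-2$.

**Step 4: bounding the period.** By Eq. (17), $L$ now has a prefix of length at least $p-4B$ with period at most $2B$. The derivation of Eq. (17) used only that $L$ is unbordered and the bound on the runs. Removing letters from the left of $L^k$ therefore gives a suffix of $L$ with the same properties.

If $p\ge12B$, the prefix and suffix share at least $4B$ letters. By (FW), $L$ then has a period at most $2B$. This is impossible, since $L$ is unbordered. Q.E.D.

## Appendix D. Proof of Proposition 4

Let $\mathcal A$ be the ideal generated by the operators of non-zero degree. It is closed under adjoints. Below, $\equiv$ means equality modulo $\mathcal A$.

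**Step 1: $\mathcal M\subset\mathcal A$.** Brackets of length-changing matrix units show that $\mathcal A$ contains the supertraceless finite matrices of each sector.

The word $G=0011$ is even and unbordered. Write $g^a_b=\gamma^{G^a}_{G^b}$, and let $\pi_c$ be the projection onto $\Psi^{G^c}$. The $g^a_b$ act independently on the maximal blocks of consecutive $G$'s in a string. For $c\ge b$, the operator $g^a_b$ turns a block $G^c$ into $G^{c+a-b}$. The coefficient is $c$ if the block is a whole closed string, and $c-b+1$ otherwise. For $c<b$ it gives zero. Evaluating on these two types of block, we find
$$\begin{aligned}
[g^1_2,g^2_1]&=g^1_1+g^2_2+\pi_1,\\
[g^1_2,g^3_2]&=2g^2_2+2\pi_2,\\
[g^2_3,g^3_2]&=g^2_2+g^3_3+4\pi_2,\\
[g^1_3,g^3_1]&=g^1_1+2g^2_2+g^3_3+2\pi_1+2\pi_2.
\end{aligned}\tag{18}$$
The fourth line minus the first and third is $\pi_1-2\pi_2$, which has supertrace $-1$. So $\mathcal F_c\subset\mathcal A$. The first two lines then give $\gamma^G_G\equiv0$. By Eq. (5), passing through a longer word when $|K|=4$,
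$$\gamma^K_K\equiv0\quad\text{for every unbordered }K.\tag{19}$$

The same calculation on the initial block of an open string gives $[g^1_2,l^{aGG}_{aG}]=l^{aG}_{aG}$. Also $[l^P_Q,l^Q_P]=l^P_P\mp l^Q_Q$, and the off-diagonal $l$'s of degree zero are brackets as in Section 5. Hence all $l$'s lie in $\mathcal A$, and likewise all $r$'s. Eq. (3) then puts a matrix of non-zero supertrace on $\mathcal T_o$ in $\mathcal A$. Thus $\mathcal M\subset\mathcal A$.

**Step 2: adjusting the end letters.** It remains to show that $\gamma^K_M\equiv0$. By Eq. (19), $\gamma^i_i\in\mathcal A$ for every letter $i$. So we may assume that $K$ and $M$ contain each letter equally often.

Use Eq. (2) as follows. Add one letter on the left, and call it $i$. Add letters on the right until $i$ appears or $|K|$ letters have been added. If $i$ has not appeared, call the last letter $j$, and add letters on the left until $j$ appears or $|K|$ more have been added. Each resulting term is of one of two types:

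1. both indices begin and end with one and the same letter;
2. it is $\gamma^{UKV}_{UMV}$, where $|U|>|K|$, $U$ ends with $i$ and has no $j$, and $V$ ends with $j$ and has no $i$.

In a term of type 2, the two indices cannot overlap with a shift $t>0$. Such an overlap would end with $j$, and so would contain the whole $U$ of the word placed further right. The last letter of this $U$ cannot fall in the other word's $V$, so $t\le|K|$. The $t$ letters before the overlap then contain no $j$, while the $t$ letters after it end with $j$. This contradicts the equality of the letter counts.

So for a longer unbordered word $Z$, Eqs. (4) and (19) give
$$\gamma^{UKV}_{UMV}\equiv[\gamma^{UKV}_Z,\gamma^Z_{UMV}]\equiv0.$$

**Step 3: syllables.** Consider a term of type 1, with end letter $i$. A *syllable* is the letter $i$ followed by a possibly empty word without $i$. For non-empty words $K,M$ made of syllables, put $g(K,M)=\gamma^{Ki}_{Mi}$.

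Two such replacements that share only one unchanged letter $i$ supercommute. Every other overlap consists of whole syllables followed by $i$. So the $g(K,M)$ obey Eq. (4), with syllables in place of letters. There are infinitely many syllables. We use $y,z$ for new ones, long enough that each bracket below has a factor of non-zero degree. For $z=iU$ with $U$ non-empty, Eqs. (2) and (19) give
$$g(z,z)\equiv\gamma^{iU}_{iU}-\sum_{j\ne i}\gamma^{iUj}_{iUj}\equiv0.$$

Obtain $K^z$ from $K$ by replacing one occurrence of a syllable $u$ with $z$. The bracket $[g(u,z),g(K^z,M)]$ shows that
$$g(K,M)\equiv\sum\pm g(K^z,M^z),$$
where the sum is over the ways of replacing one $u$ in $M$ with $z$. Call a syllable *paired* if it occurs exactly once in each index. This relation and its adjoint reduce the number of positions occupied by unpaired syllables. They also allow us to rename a paired syllable, at the cost of a sign. We may therefore assume that $K$ is a permutation of $M$, with distinct syllables.

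**Step 4: permutations.** Define
$$L(A,D)=g(Az,zD),\qquad R(A,D)=g(zA,Dz)=L(D,A)^*.$$
The bracket $[g(K,z),g(z,M)]$ gives
$$g(K,M)\equiv\sum_{K=AO,\ M=OD}\pm L(A,D)\ +\sum_{K=OA,\ M=DO}\pm R(A,D),\tag{20}$$
with $A,D,O$ non-empty. Each sum has at most one term, and in it $A$ is a permutation of $D$. Next, the bracket $[g(A,y),g(yz,zD)]$ gives
$$L(A,D)\equiv\sum_{A=OA',\ D=D'O}\pm g(yzA',zD'y),\tag{21}$$
with $O$ non-empty and $A',D'$ possibly empty.

Put $\sigma=g(yz,zy)$. If $A$ and $D$ begin with the same syllable, a term in Eq. (21) requires $O=A=D$. In that case $L(A,D)$ and $R(A,D)$ are congruent to multiples of $\sigma$.

For general $A$ and $D$, apply Eq. (20) to $g(yzA',zD'y)$. The only possible terms are $L(y,y)$ and $R(zA',zD')$, and both are of the kind just treated. Hence every $g(K,M)$ is congruent to a multiple of $\sigma$.

Finally, apply Eq. (20) to $\sigma$ itself:
$$\sigma\equiv\pm L(y,y)\pm R(z,z)\equiv\pm\sigma\pm\sigma.$$
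Whatever the signs, an odd multiple of $\sigma$ lies in $\mathcal A$. Therefore $\sigma\equiv0$ and $\mathcal A=\mathcal G$. Q.E.D.
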